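\documentclass[reprint,aps,prl]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Operator of Time and Bi-orthogonal Solutions of Schr\"odinger Equation for Non-commuting, Sign-Indefinite Time Dependent Hamiltonian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Completeness and bi-orthogonality of the time dependent parts of solutions of the Schr\"odinger equation are studied for Hamiltonians $H\otimes G(t)+B(t)$, where $G(t)$ and $B(t)$ are non-commuting operators and $G(t)$ has no definite sign. When the positive subspace of $G$ turns through a finite total angle $\Theta$, a necessary and sufficient condition is found for the solutions to form a continuous Riesz basis. It always holds for $\Theta<\pi/2$, with Riesz bounds $1-\sin\Theta$ and $1+\Theta$. The threshold and both bounds are optimal.
\end{abstract}

\maketitle

Since the work of Howland and Yajima \cite{How,Yaj}, it has been common to replace a time dependent Hamiltonian by an operator on a larger Hilbert space, in which time is a coordinate. One can then ask whether the time dependent parts of solutions are orthogonal and complete. Prvanovi\'c and Arsenovi\'c \cite{PA} did so for the Hamiltonians $H+g(t)$ and $H\cdot g(t)$, with a real function $g=h'$. In the first case they found an orthogonal and complete set. In the second they found that $e^{-iEh(t)}$ has the bi-orthogonal set $h'(t)e^{-iEh(t)}$, and that the two sets resolve the unity. This is a change of variable in the Fourier integral, and it needs $h$ to be a bijection of the line. It covers neither an operator valued $g$ nor a $g$ of indefinite sign, and a spin in a magnetic field has both features. Here we remove the two restrictions together.

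Several neighbouring problems are well understood. Scalar exponentials with non-linear phase are treated in \cite{HWB,GLO}. For non-negative matrix weights, Parseval equalities belong to the theory of multiplicative integrals and symmetric systems \cite{Pot,Bro,AMM}. For indefinite diagonal weights, Riesz bases on a finite interval are studied in \cite{LM}. On the whole line, the closest results concern the constant weight ${\rm diag}(I,-I)$, that is, the Zakharov--Shabat operator, whose eigenfunction expansions come from scattering theory \cite{ZS,AKNS}. Klaus and Shaw \cite{KS} showed that this operator has no eigenvalues if the $L^1$ norm of the potential is at most $\pi/2$, and that the constant is optimal (see \cite{Kla} for matrices). The number $\pi/2$ below goes back to them. For norm less than $1$, Syroid obtained similarity to a self-adjoint operator by Kato's method \cite{Kato}, as described in \cite{CLT}. What we add is a necessary and sufficient condition, the optimal Riesz bounds, and a much wider class of weights. They act in a space of any dimension, their modulus is only measurable and may degenerate, and their sign may jump.

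Let us recall the formalism of \cite{PA}, with $\hbar=1$. Time $\hat t$ and energy $\hat s=i\partial_t$ act in ${\cal H}_t=L^2(\mathbb R)$, and physical states are those on which $\hat s$ agrees with the Hamiltonian. We include a separable Hilbert space ${\cal V}$ of further degrees of freedom and take the Hamiltonian $H(\hat q,\hat p)\otimes G(\hat t)+B(\hat t)$, where $G(t)$ and $B(t)$ are self-adjoint in ${\cal V}$. If $H\psi_E=E\psi_E$, the solutions are $\psi_E(q)\,\Phi(t,E)\xi$, with $\xi\in{\cal V}$ and
\begin{equation}\label{sch}
i\partial_t\Phi=\big(EG(t)+B(t)\big)\Phi,\qquad \Phi(0,E)=I.
\end{equation}
As in \cite{PA}, $E$ runs over $\mathbb R$. One may also take ${\cal V}={\cal H}_q$ and read $E$ as a coupling constant, so that $G$ and $B$ depend on $\hat q$ and $\hat p$.

We assume that the operators $G(t)$ are bounded and strongly measurable in $t$, that $\|G(t)\|$ is locally integrable, and that for some scalar function $\gamma\ge0$
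\begin{equation}\label{gam}
|G(t)|\ge\gamma(t),\qquad \int_{-\infty}^0\gamma\,dt=\int_0^\infty\gamma\,dt=\infty .
\end{equation}
This replaces the requirement that $h$ be onto. Of $B$ we ask only that it have a strongly continuous unitary propagator $W(t)$, with $W(0)=I$. Scalar products are linear in the second argument. We shall consider the added term first, then the multiplying term, where the main result lies, and at the end their combination.

For $G=I$ one has $\Phi=e^{-iEt}W(t)$. These are Fourier exponentials multiplied by the unitary operator $W(\hat t)$, so they are orthogonal and complete \cite{How}. For any $G$, the substitution $\Phi\to W^*\Phi$, $G\to W^*GW$ removes $B$, and it defines the meaning of (\ref{sch}) when $B$ is unbounded. Until the last paragraphs we therefore put $B=0$. The Dyson series then gives $\Phi(t,z)$ for all $z\in\mathbb C$. It is invertible, entire in $z$, and satisfies $\Phi(t,z)^*\Phi(t,\bar z)=I$.

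For the multiplying term, the sign of $G$ is decisive. Choose for every $t$ an orthogonal projection $P(t)$ such that $J=2P-I$ satisfies $JG=GJ=|G|$. The only freedom is on $\ker G(t)$. Define the total turning angle by
\[
\Theta=\sup\sum_k\arcsin\|P(t_k)-P(t_{k-1})\|,
\]
the supremum being over finite increasing sequences of times. The angle $\theta=\arcsin\|P_1-P_0\|$ obeys the triangle inequality \cite{Brown}, since $2\theta$ is the supremum of the spherical distances between $J_0\xi$ and $J_1\xi$ for unit $\xi$. For a spin $1/2$, with $G={\bf b}(t)\cdot\boldsymbol\sigma$, $2\Theta$ is the length of the curve traced on the unit sphere by the direction of ${\bf b}$.

Let ${\cal L}=L^2(\mathbb R,dE;{\cal V})$, and let ${\cal K}$ consist of those $f\in L^2(\mathbb R,dt;{\cal V})$ with $f(t)\perp\ker G(t)$. The solutions generate a transform $T:{\cal L}\to{\cal K}$ and its adjoint, given on functions of compact support by
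\begin{align*}
(T\varphi)(t)&=\frac{1}{\sqrt{2\pi}}\,|G(t)|^{1/2}\int\Phi(t,E)\varphi(E)\,dE,\\
(T^*f)(E)&=\frac{1}{\sqrt{2\pi}}\int\Phi(t,E)^*|G(t)|^{1/2}f(t)\,dt.
\end{align*}
The factor $|G|^{1/2}$ only says that a function $u$ of time has squared norm $\int\langle u,|G|u\rangle dt$. Write $L_z=i\partial_t-zG(t)$. For $\Theta<\infty$ the solutions have the following properties.

(a) {\it The transform is bounded, with
\begin{equation}\label{up}
\|T\varphi\|^2\le(1+\Theta)\|\varphi\|^2 .
\end{equation}
The norm limits $P_\pm(E)=\lim_{t\to\pm\infty}\Phi^*P\Phi$ exist, and $T^*JT$ is multiplication by}
\[
M(E)=P_+(E)+P_-(E)-I .
\]

(b) {\it The following conditions are equivalent.}

(i) {\it The solutions are stably complete: there is $c>0$ with $\|T^*f\|\ge c\|f\|$ for all $f\in{\cal K}$.}

(ii) {\it They form a continuous Riesz basis: $T$ is an isomorphism of ${\cal L}$ onto ${\cal K}$.}

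(iii) {\it There is a constant $K$ such that
\begin{equation}\label{crit}
\|u\|_\infty\le K\|L_zu\|_1
\end{equation}
for all $z\in\mathbb C$ and all absolutely continuous $u:\mathbb R\to{\cal V}$ of compact support.}

(c) {\it If $\Theta<\pi/2$, these conditions hold. Moreover, $\|M(E)^{-1}\|\le1/\cos\Theta$ and}
\begin{equation}\label{low}
\|T\varphi\|^2\ge(1-\sin\Theta)\|\varphi\|^2 .
\end{equation}

(d) {\it The threshold $\pi/2$ and the constants in {\rm(\ref{up})} and {\rm(\ref{low})} cannot be improved.}

Under the conditions in (b), $M=T^*JT$ is invertible and the inverse transform is $T^{-1}=M^{-1}T^*J$. So the bi-orthogonal set is
\[
\Phi^\perp(t,E)=G(t)\,\Phi(t,E)\,M(E)^{-1},
\]
and the identities $T^{-1}T=I$ and $TT^{-1}=I$ read
\begin{align*}
\frac1{2\pi}\int\Phi^\perp(t,E')^*\Phi(t,E)\,dt&=\delta(E-E'),\\
\frac1{2\pi}\int\Phi(t,E)\Phi^\perp(t',E)^*\,dE&=\delta(t-t'),
\end{align*}
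the second one modulo $\ker G$. For ${\cal V}=\mathbb C$ and $G=h'>0$ we have $\Theta=0$ and $M=1$, and these are the formulas of \cite{PA}. A scalar $g$ allows nothing more. If it changes sign, there are $s<t$ with $h(s)=h(t)$ and $h$ not constant between them, and $T^*$ annihilates $J|g|^{1/2}1_{[s,t]}$. The range $0<\Theta<\pi/2$ is thus an effect of non-commutativity.

The proofs rest on one balance law. Let $u$ be absolutely continuous on $[s,t]$ with values in a Hilbert space, and let $C$ be a self-adjoint operator function with finite variation ${\rm Var}\,C$ in norm. Then
\begin{equation}\label{bal}
\langle u,Cu\rangle\big|_s^t=2\,{\rm Re}\int_s^t\langle\dot u,Cu\rangle\,dr+\rho,
\end{equation}
where $|\rho|\le\|u\|_\infty^2{\rm Var}\,C$. Also, $\rho\ge0$ if $C$ is non-decreasing and $\rho\le0$ if $C$ is non-increasing. This holds since the increment over a cell $[t_{k-1},t_k]$ of a partition equals the integral with $C$ frozen at $t_{k-1}$, plus $\langle u(t_k),[C(t_k)-C(t_{k-1})]u(t_k)\rangle$. As the mesh tends to zero, the sum of the integrals converges by dominated convergence, because $C$ is continuous outside a countable set.

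We use (\ref{bal}) in two forms, always with $C(t)$ commuting with $G(t)$. If $L_zu=F$ and $y={\rm Im}\,z$, then
\begin{equation}\label{ode}
\langle u,Cu\rangle\big|_s^t=2\int_s^t\!\big(y\langle u,CGu\rangle+{\rm Im}\langle Cu,F\rangle\big)dr+\rho .
\end{equation}
For the second form, introduce a variable $x$ conjugate to $E$ and the wave packet
\[
\psi(t,x)=\frac1{\sqrt{2\pi}}\int e^{iEx}\Phi(t,E)\varphi(E)\,dE .
\]
Its $L^2$ norm in $x$ is $\|\varphi\|$ at all times. If $\varphi$ has compact support, $\psi$ is absolutely continuous in $t$ with values in $H^1(\mathbb R;{\cal V})$, it solves $\partial_t\psi=-G\partial_x\psi$, and $T\varphi=|G|^{1/2}\psi(\cdot,0)$. Put $\langle C\rangle_{x>c}=\int_c^\infty\langle\psi,C\psi\rangle dx$, and similarly for $x<c$. Integration by parts in $x$ turns (\ref{bal}) into
\begin{equation}\label{pde}
\langle C\rangle_{x\gtrless c}\big|_s^t=\pm\int_s^t\langle\psi(r,c),CG\psi(r,c)\rangle\,dr+\rho .
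\end{equation}
Lastly, let $\vartheta(t)$ be the turning angle accumulated up to time $t$. It is non-decreasing, has limits $0$ and $\Theta$ at $\mp\infty$, and for $s<t$
\begin{equation}\label{ang}
\arcsin\|P(t)-P(s)\|\le\vartheta(t)-\vartheta(s).
\end{equation}

Let us prove (a), taking $\varphi$ of compact support and norm one. By (\ref{ang}), both $2\vartheta+J$ and $2\vartheta-J$ are non-decreasing. Use the first in (\ref{pde}) on $x>c$ and the second on $x<c$, and add. The flux terms containing $\vartheta$ cancel, and the left side is at most $2+2\Theta$. Hence
\begin{equation}\label{mor}
\int\langle\psi(t,c),|G(t)|\psi(t,c)\rangle\,dt\le1+\Theta
\end{equation}
for every $c$. For $c=0$ this is (\ref{up}).

Next, apply (\ref{ode}) with $C=P$ and $u=\Phi(\cdot,E)\xi$. It shows that $\Phi^*P\Phi$ changes by at most $\vartheta(t)-\vartheta(s)$ in norm between $s$ and $t$. So the projections $P_\pm(E)$ exist as limits uniform in $E$, and they are continuous in $E$.

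Let $\Pi(t)$ be the orthogonal projection of ${\cal L}$ onto those $\varphi$ for which $\psi(t,\cdot)$ is supported in $x\ge0$. With $C=I$ and $c=0$, (\ref{pde}) gives
\begin{equation}\label{flux}
T^*1_{[s,t]}JT=\Pi(t)-\Pi(s).
\end{equation}
It remains to find the limits of $\Pi(t)$. Put $m(t,c)=\langle I-P\rangle_{x>c}$. Since $(I-P)G\le0$, (\ref{pde}) yields
\begin{equation}\label{mono}
m(t,c)\le m(s,c)+\Theta-\vartheta(s),\qquad s<t .
\end{equation}
Integrate (\ref{mor}) over $|c|<n$. By (\ref{gam}), there are $t_n\to\infty$ such that the norm of $\psi(t_n,\cdot)$ on $(-n,n)$ tends to zero. For fixed $s$ we then have
\[
m(t_n,0)\le m(s,n)+\Theta-\vartheta(s)+o(1),
\]
and $m(s,n)\to0$. As $s$ is arbitrary, $m(t_n,0)\to0$. Using (\ref{mono}) with $s=t_n$, we get $m(t,0)\to0$ as $t\to\infty$. In the same way $\langle P\rangle_{x<0}\to0$. The sum of these two quantities is $\|(\Pi(t)-\Phi^*P\Phi)\varphi\|^2$. Reversal of time exchanges $P$ and $I-P$. Therefore, strongly,
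\begin{equation}\label{lim}
\Pi(+\infty)=P_+,\qquad \Pi(-\infty)=I-P_- ,
\end{equation}
and also
\begin{equation}\label{out}
\langle J\rangle_{x>0}-\langle J\rangle_{x<0}\to\pm1,\qquad t\to\pm\infty .
\end{equation}
Now (\ref{flux}) and (\ref{lim}) give $T^*JT=M$, and (a) is proved.

We turn to (b). It is clear that (ii) implies (i). To get (iii) from (i), let $u$ have compact support and put $F=L_zu$ and $f=J|G|^{1/2}u$. We have $\|u\|_\infty^2\le\frac12\int\big|\partial_t\|u\|^2\big|dt$, so (\ref{ode}) with $C=I$ gives
\begin{equation}\label{sup}
\|u\|_\infty^2\le|y|\,\|f\|^2+\|u\|_\infty\|F\|_1 .
\end{equation}
This settles real $z$. Otherwise, integration of $i\partial_t(\Phi(t,E)^*u)=\Phi(t,E)^*(F+(z-E)Gu)$ gives
\begin{equation}\label{res}
(E-z)(T^*f)(E)=\frac1{\sqrt{2\pi}}\int\Phi(t,E)^*F\,dt .
\end{equation}
Since $\Phi(t,E)$ is unitary, it follows that
\[
c^2\|f\|^2\le\|T^*f\|^2\le\frac{\|F\|_1^2}{2|y|}.
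\]
Inserting this in (\ref{sup}) proves (\ref{crit}), with $K$ independent of $z$.

Now assume (iii). We shall split ${\cal V}$, for each non-real $z$, into data that stay bounded in the future and data that stay bounded in the past. If $u$ is bounded on an interval and $F=L_zu$ is integrable there, (\ref{ode}) with $C=J$ gives
\begin{equation}\label{ltwo}
|y|\!\int\!\langle u,|G|u\rangle dt\le(1+\Theta)\|u\|_\infty^2+\|u\|_\infty\|F\|_1 .
\end{equation}
So $\partial_t\|u\|^2$ is integrable, and by (\ref{gam}) $u$ tends to zero at any infinite end of the interval. By inserting cut-offs, (\ref{crit}) extends to all bounded, locally absolutely continuous $u$ on $\mathbb R$ with $L_zu\in L^1$. In particular, $L_zu=0$ has no non-zero bounded solution on $\mathbb R$.

On this class of functions $L_z$ has closed range in $L^1$, by (\ref{crit}). The range is also dense. Indeed, let $v\in L^\infty$ annihilate it, and test with $u=\Phi(t,z)w(t)$, where $w$ is smooth with compact support. As $L_zu=i\Phi\dot w$, the function $\Phi(t,z)^*v(t)$ is constant. Then $v$ is a bounded solution of $L_{\bar z}v=0$, and so $v=0$. Thus $L_z^{-1}:L^1\to L^\infty$ exists and has norm at most $K$.

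Fix $t_0$ and write $U(t,z)=\Phi(t,z)\Phi(t_0,z)^{-1}$. For $\xi\in{\cal V}$, let $u_0=(1-(t-t_0)/\epsilon)U(t,z)\xi$ on $(t_0,t_0+\epsilon)$ and $u_0=0$ elsewhere. Let $F_0=L_zu_0$ for $t\ne t_0$. Then $u_z=u_0-L_z^{-1}F_0$ is bounded, solves $L_zu=0$ on each side of $t_0$, and jumps by $\xi$ at $t_0$. These properties determine it uniquely, so it does not depend on $\epsilon$. Letting $\epsilon\to0$ gives $\|u_z\|_\infty\le(K+1)\|\xi\|$. With $R(z)\xi=u_z(t_0+0)$, this says
\begin{equation}\label{dich}
\begin{aligned}
\|U(t,z)R(z)\|&\le K+1,& t&\ge t_0,\\
\|U(t,z)(I-R(z))\|&\le K+1,& t&\le t_0 .
\end{aligned}
\end{equation}

The function $R$ is holomorphic off the real axis. To see this, let $v$ be the function constructed for $\bar z$ with jump $\eta$, and let $w$ be non-real. Away from $t_0$ we have $\partial_t\langle v,u_w\rangle=i(z-w)\langle v,Gu_w\rangle$, and hence
\[
i(z-w)\!\int\!\langle v,Gu_w\rangle dt=\langle\eta,(I-R(\bar z)^*-R(w))\xi\rangle .
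\]
Taking $w=z$ shows that $I-R(\bar z)^*=R(z)$, so the right side is $\langle\eta,(R(z)-R(w))\xi\rangle$. By (\ref{ltwo}), $|G|^{1/2}v$ and $|G|^{1/2}u_w$ are bounded in $L^2$ by constant multiples of $\|\eta\|$ and $\|\xi\|$, locally uniformly in $w$. So $R$ is locally Lipschitz. Then, as $w\to z$, $u_w\to u_z$ locally uniformly in $t$, and $|G|^{1/2}u_w\to|G|^{1/2}u_z$ weakly in $L^2$. The difference quotient therefore converges weakly, which proves holomorphy.

By the Paley--Wiener theorem, $\chi$ lies in the range of $\Pi(t)$ exactly when $\Phi(t,\cdot)\chi$ belongs to the Hardy space $H^2$ of the lower half-plane. The kernel of $\Pi(t)$ corresponds in the same way to the upper half-plane. Take $\chi$ in the range or in the kernel of $\Pi(t_0)$. Define $\chi_+$ by letting $\Phi(t_0,\cdot)\chi_+$ be the boundary value of the $H^2$ function $R(z)[\Phi(t_0,\cdot)\chi](z)$, and put $\chi_-=\chi-\chi_+$. Bounded holomorphic multipliers preserve $H^2$. So (\ref{dich}) gives $\|\chi_\pm\|\le(K+1)\|\chi\|$ and, for $\pm(t-t_0)\ge0$,
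\begin{equation}\label{stay}
\Pi(t)\chi_\pm=\begin{cases}\chi_\pm,&\chi\in{\rm Ran}\,\Pi(t_0),\\ 0,&\chi\in\ker\Pi(t_0).\end{cases}
\end{equation}

This implies that $T^*$ is injective. Note first that if $f\in{\cal K}$ and $T^*1_{[s,t]}f=0$ for all $[s,t]$ in some interval, then $f=0$ on that interval. Indeed, $T^*1_{[s,t]}f$ is continuous in $E$, and its value at $E=0$ is $(2\pi)^{-1/2}\int_s^t|G|^{1/2}f\,dr$. By (\ref{flux}) and (\ref{stay}), it follows that $T\chi_+=0$ for $t>t_0$ and $T\chi_-=0$ for $t<t_0$. Now if $T^*f=0$, the vector
\[
T^*1_{(t_0,\infty)}f=-T^*1_{(-\infty,t_0)}f
\]
is orthogonal to every $\chi_+$ and every $\chi_-$. These span ${\cal L}$, so the vector is zero. As $t_0$ is arbitrary, $f=0$.

It also implies that $T$ is bounded below. Take $t_0=0$ and $\chi\in{\rm Ran}\,\Pi(0)$. By (\ref{lim}) and (\ref{stay}), $P_+\chi_+=\chi_+$ and $(I-P_-)\chi_-=\chi_-$. Therefore
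\[
\|\chi\|^2\le(K+1)\|\chi\|\big(\|P_+\chi\|+\|(I-P_-)\chi\|\big),
\]
which gives
\[
\langle\chi,(I+P_+-P_-)\chi\rangle\ge\delta\|\chi\|^2,\qquad \delta=\tfrac12(K+1)^{-2}.
\]
The operators $P_\pm$ commute with translations in $x$, and the translates of ${\rm Ran}\,\Pi(0)$ are dense. So this inequality holds on all of ${\cal L}$. Starting from $\ker\Pi(0)$, we likewise get $I-P_++P_-\ge\delta$. Hence $\|P_+-P_-\|\le1-\delta$. For any two projections one has
\begin{equation}\label{msq}
M^2=I-(P_+-P_-)^2 ,
\end{equation}
so $M^2\ge\delta$. Since $\|M\varphi\|\le\|T\|\|T\varphi\|$, $T$ is bounded below. Its range is closed and dense, so (ii) holds, and (b) is proved.

For (c), let $\Theta<\pi/2$ and put $\phi=2\vartheta-\Theta$, which runs from $-\Theta$ to $\Theta$. The key point is that of the two operators
\[
C_\pm(t)=J(t)\sec\phi(t)\pm\tan\phi(t),
\]
$C_+$ is non-decreasing and $C_-$ is non-increasing. To verify this, let the indices $0$ and $1$ refer to times $s<t$. By (\ref{ang}),
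\[
J_0J_1+J_1J_0=2-(J_1-J_0)^2\ge2\cos(\phi_1-\phi_0),
\]
and consequently
\begin{align*}
&(J_1\sec\phi_1-J_0\sec\phi_0)^2\\
&\quad\le\sec^2\phi_1+\sec^2\phi_0-2-2\tan\phi_1\tan\phi_0\\
&\quad=(\tan\phi_1-\tan\phi_0)^2 .
\end{align*}
This proves the monotonicity, and also that $C_\pm$ have finite variation. With $\kappa=\sec\Theta+\tan\Theta$, we have $\|C_\pm\|\le\kappa$ and $C_\pm G\ge\kappa^{-1}|G|$.

Let $u$ have compact support. Use (\ref{ode}) with $C_+$ if $y>0$ and with $C_-$ if $y<0$. In both cases $\rho$ has the sign of $y$, so
\[
|y|\int\langle u,|G|u\rangle\,dt\le\kappa^2\|u\|_\infty\|F\|_1 .
\]
By (\ref{sup}), condition (iii) holds with $K=1+\kappa^2$.

Next, use (\ref{pde}) with $C_-$ on $x>0$ and with $-C_+$ on $x<0$. Both are non-increasing. Adding, and using (\ref{out}), we obtain for $\|\varphi\|=1$
\[
2\sec\Theta-2\tan\Theta\le2\int\sec\phi(t)\,\|(T\varphi)(t)\|^2dt .
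\]
As $\sec\phi\le\sec\Theta$, this is (\ref{low}). Lastly, for real $E$, (\ref{ode}) shows that $\Phi^*C_+\Phi$ is non-decreasing and $\Phi^*C_-\Phi$ is non-increasing. Comparison of their limits at $\pm\infty$ gives $\|P_+-P_-\|\le\sin\Theta$. Then (\ref{msq}) gives $M^2\ge\cos^2\Theta$, and (c) is proved.

Property (d) follows from examples. First take ${\cal V}=\mathbb C^2$ and $G=J_{\beta(t)}$, where
\[
J_\beta=\sigma_3\cos2\beta+\sigma_1\sin2\beta=2P_\beta-I .
\]
Let $\beta$ jump from $0$ to $\Theta\le\pi/2$ at $t=0$. Let $\psi(0,x)=k(x)\xi$, with $k$ and $\xi$ normalized and $k$ supported in $x>0$. The part $P_0\xi$ has passed the origin before $t=0$, and the part $(I-P_\Theta)\xi$ passes it afterwards. Hence
\[
\|T\varphi\|^2=1-\langle\xi,(P_\Theta-P_0)\xi\rangle .
\]
The eigenvalues of $P_\Theta-P_0$ are $\pm\sin\Theta$. So (\ref{low}) is attained, and (ii) fails for $\Theta=\pi/2$.

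The failure at $\pi/2$ needs no large excursion of the field. Let $\beta=\pi/(4N)$ on the intervals $(2j,2j+1)$, $0\le j<N$, and $\beta=0$ elsewhere. Then $\Theta=\pi/2$. At $E=\pi/2$ the propagator over a unit interval is $-iJ_\beta$, so
\[
\Phi(2N,\pi/2)=\big(-e^{i\pi\sigma_2/(2N)}\big)^N=\pm i\sigma_2 .
\]
Thus $M(\pi/2)=0$, and (ii) fails because $M$ is continuous. Here the field stays in an arbitrarily narrow cone.

Just above the threshold, infinitely many states can be missing. Let $\pi/2<\Theta<\pi$, and let $\beta$ equal $0$, $\Theta/2$ and $\Theta$ on $(-\infty,0)$, $(0,1)$ and $(1,\infty)$. For ${\rm Im}\,z>0$, the solution of $L_zu=0$ equal to $e^{-izt}(1,0)$ for $t<0$ decays at $+\infty$ exactly when $P_\Theta u(1)=0$, that is,
\[
e^{-iz}\cos^2(\Theta/2)=e^{iz}\sin^2(\Theta/2).
\]
The roots are $z_n=\pi n+i\ln\tan(\Theta/2)$, $n\in\mathbb Z$. The corresponding $u_n$ are linearly independent and decay exponentially. By (\ref{res}), $T^*Ju_n=0$ for every $n$.

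To see that (\ref{up}) is optimal, take ${\cal V}=\mathbb C^6$ and $P$ of rank three. Let $k_\pm(x)=k(x\mp1)$, with $k$ normalized and supported in $(-1,1)$. Say that $\psi$ has type $\alpha$ if
\[
\sqrt2\,\psi=k_+(b\sin\alpha+a'\cos\alpha)+k_-(b'\sin\alpha+a\cos\alpha),
\]
with orthonormal $a,b\in{\rm Ran}\,P$ and $a',b'\in\ker P$. Its outgoing weight $p=\langle P\rangle_{x>0}+\langle I-P\rangle_{x<0}$ is $\sin^2\alpha$. Put $\theta=\Theta/N$, with $N$ large, and $\alpha_\pm=\pi/4\pm\theta/2$. A jump of $P$ by the angle $\theta$ in the two planes $(b,a')$ and $(b',a)$ changes type $\alpha_+$ into type $\alpha_-$, and so lowers $p$ by $\sin\theta$.

Type $\alpha_+$ can then be restored without moving $P$. Define $\mu$ by $\cos\mu\cos\alpha_-=\cos\alpha_+$. Write $a=\tilde a\cos\mu+e\sin\mu$, with $\tilde a,e,b$ orthonormal in ${\rm Ran}\,P$, and decompose $a'$ in the same way in $\ker P$. Let $G=|e\rangle\langle e|-|e'\rangle\langle e'|$ act for two units of time. It carries $k_-e$ to $k_+e$ and $k_+e'$ to $k_-e'$, and leaves the rest in place. The result has type $\alpha_+$.

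Start from type $\alpha_+$, make $N$ jumps separated by such steps, and take $G=J$ before and after. Between jumps, (\ref{pde}) has $\rho=0$ and gives $\dot p=\|(T\varphi)(t)\|^2$. By (\ref{out}), $p$ runs from $0$ to $1$. Hence $\|T\varphi\|^2=1+N\sin(\Theta/N)$, which tends to $1+\Theta$. This completes the proof of (d).

The solutions are generalized eigenfunctions of $A=G^{-1}i\partial_t$, which in general is not self-adjoint. Suppose that $|G|$ is bounded above and below by positive constants, take $H^1(\mathbb R;{\cal V})$ as the domain of $A$, and assume the conditions in (b). With $S=|G|^{-1/2}T$, (\ref{sch}) gives $AS\varphi=S(E\varphi)$ for $\varphi$ of compact support. Since $A$ is closed, it extends $SES^{-1}$. The operator $SES^{-1}-i$ is onto, while $A-i$ is injective because $L_iu=0$ has no non-zero bounded solution. So $A=SES^{-1}$ is similar to a self-adjoint operator. For $\Theta<\pi/2$, in the norm with weight $|G|$,
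\[
\sup_{\tau\in\mathbb R}\|e^{i\tau A}\|\le\Big(\frac{1+\Theta}{1-\sin\Theta}\Big)^{1/2}.
\]

Finally, let us restore the added term. This multiplies $T$ by the unitary $W(\hat t)$ and leaves $M$ unchanged. So (a)--(c) hold for (\ref{sch}), with $\Theta$ computed from $W^*PW$ and $L_z$ replaced by $W L_zW^*$, formally $i\partial_t-zG-B$. If $B$ is bounded with locally integrable norm and $P$ is absolutely continuous, refinement of partitions gives
\[
\Theta\le\int\|\dot P+i[B,P]\|\,dt .
\]
For $G\ge0$ one has $\Theta=0$, and $T$ is unitary for every $B$. For $G={\rm diag}(G_1,-G_2)$, with arbitrary measurable blocks $G_j(t)\ge0$ satisfying our standing assumptions, $\Theta$ is at most the $L^1$ norm of the off-diagonal block of $B$. The Klaus--Shaw constant therefore guarantees a Riesz basis, with bounds that depend neither on the dimension nor on $G_1$ and $G_2$. The cases of unbounded $G(t)$ and of $\Theta=\infty$ are not covered by our argument.

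\section{Acknowledgement}
The question and the formalism are taken from \cite{PA}. Estimate (\ref{mor}) is of the type introduced by Morawetz \cite{Mor}. The passage from solvability in $L^1$ to the dichotomy (\ref{dich}) follows the method of Massera and Sch\"affer \cite{MS,Cop}. Bounding a transition by an accumulated angle is an idea of Mandelstam and Tamm \cite{MT}.

\end{document}
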